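\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\e}{\varepsilon}
\newcommand{\Hn}{\mathcal{H}^{n-1}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cW}{\mathcal{W}}

\title[From microfractures to damage]{From microfractures to damage in anti-plane elasticity:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}
\begin{minipage}{12cm}
\small
\noindent{\bf Abstract.} An elementary proof is given of Scardia's homogenization theorem for an unbreakable elastic matrix with periodic brittle inclusions. One passage to the limit covers all three toughness regimes, in every dimension $n\ge2$ and on every bounded open set. The main estimate comes from measuring the shadow cast by a crack in its own periodicity cell.
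\end{minipage}
\end{center}

\bigskip

\section{Introduction}

This paper concerns the effective behaviour of an elastic body which can break only inside small, periodically arranged inclusions. The cross-section of the body is a bounded open set $\Omega\subset\R^n$, $n\ge2$, and the deformation is an anti-plane shear, described by a scalar function $u$. The brittle part of the unit cell $Q:=(0,1)^n$ is a compact set $K=E\cup F\subset Q$, made of a solid inclusion $E$ and a fissure $F$. If $\e$ is the period and $\alpha_\e>0$ is the toughness, the Griffith energy is
\begin{equation}\label{energy}
\cF^\e(u):=
\begin{cases}
\displaystyle\int_\Omega|\nabla u|^2dx+\alpha_\e\Hn(S_u)&\text{if }u\in SBV^2(\Omega),\ S_u\subset\e\tilde K,\\
+\infty&\text{otherwise in }L^2(\Omega),
\end{cases}
\end{equation}
where $\tilde K:=K+\Z^n$.

Scardia \cite{Sc} proved that the $\Gamma$-limit of $\cF^\e$ is an integral functional on $H^1(\Omega)$, whose density $f_\lambda$ is determined by $\lambda:=\lim_{\e\to0}\alpha_\e/\e$.

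In the subcritical regime, $\lambda=0$, the inclusions act as holes, and the density is the positive definite quadratic form
\begin{equation}\label{sub}
f_0(\xi)=\min\bigg\{\int_{Q\setminus K}|\xi+Dw|^2dy:\ w\in H^1_\#(Q\setminus K)\bigg\}.
\end{equation}
The subscript $\#$ indicates equal traces on opposite faces of $Q$.

In the supercritical regime, $\lambda=+\infty$, no damage occurs: $f_\infty(\xi)=|\xi|^2$.

In the critical regime, $0<\lambda<+\infty$, the density is not quadratic, and
\begin{equation}\label{crit}
f_\lambda(\xi)=\lim_{t\to+\infty}\frac1{t^n}\inf\bigg\{\int_{(0,t)^n}|\xi+\nabla w|^2dy+\lambda\Hn(S_w):\ w\in SBV_0^2\big((0,t)^n\big),\ S_w\subset\tilde K\bigg\}.
\end{equation}
The function $f_1$ is called $f_{hom}$ in \cite{Sc}.

The three cases have separate proofs in \cite{Sc}. The first uses uniform extension operators and homogenization in perforated domains. The second divides the cells into good and bad ones, and compares constrained Mumford--Shah minimizers with harmonic functions by a compactness argument. The third uses the localization method and an integral representation theorem. The closest later treatment known to us is by Pellet, Scardia and Zeppieri \cite{PSZ}, who allow the matrix to break as well. They too use localization and a classification of the cells, and they remove small cracks by the elimination property for Mumford--Shah minimizers, which goes back to \cite{DCL}. For related models, with non-interpenetration or with a matrix of vanishing relative thickness, see \cite{Sc2} and \cite{BDM,DMZ}.

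Our purpose is to prove the whole theorem of \cite{Sc} from the calculus rules of $SBV$ and the Poincar\'e inequality on one fixed domain. The main point is that the competitors in \eqref{crit} satisfy
\begin{equation}\label{key}
\Big|\int\nabla w\,dy\Big|^2\le\kappa\,\Hn(S_w)\int|\nabla w|^2dy,
\end{equation}
with $\kappa$ independent of $t$. Indeed, a cut-off reduces the question to functions supported in one cell. For these, only the lines that meet the crack contribute to the integral of a directional derivative, and such lines fill a part of the cell whose volume is controlled by the area of the crack. Expanding the square in \eqref{crit} then gives
\begin{equation}\label{thr}
f_\lambda(\xi)=|\xi|^2\qquad\text{whenever }\kappa|\xi|^2\le\lambda .
\end{equation}
This replaces the entire analysis of minimizers with small jump sets. It also confirms the behaviour of $f_{hom}$ near the origin expected in \cite{Sc}. The existence of such an elastic range was proved in \cite{PSZ} for the model considered there.

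The other ingredients are familiar ones. The formula on many cells and its proof by cut-off and tiling come from nonconvex homogenization \cite{Br,Mu}, and the reduction to one cell by averaging is the usual argument for convex integrands \cite{Ma,Mu}. We regard the matrix as a grid of unbreakable fibres, as in \cite{BDM}. The cut-off used for \eqref{key} is modelled on the classical way of filling isolated holes \cite{CSJP}. Integration along lines that miss the jump set is a standard device in free-discontinuity problems; see for instance \cite{CCF}.

Section 2 fixes the setting and states the theorem. Sections 3 and 4 study the cell problem for small and for large toughness. Section 5 contains the passage to the limit, which applies to the critical regime and to the two extreme ones at once, and the qualitative properties of the critical density.

\section{Preliminaries and statement of the result}

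We write $|A|$ for the Lebesgue measure of a set $A$. Inclusions involving jump sets are understood up to $\Hn$-null sets, and cubes are open, with sides parallel to the axes. For $u\in SBV(U)$, the measure $Du$ is the sum of $\nabla u\,dx$ and of a measure absolutely continuous with respect to the restriction of $\Hn$ to the jump set $S_u$. The subspace $SBV^2(U)$ is defined by the conditions $\nabla u\in L^2$ and $\Hn(S_u)<+\infty$. For a cube $A$, the space $SBV^2_0(A)$ consists of the functions in $SBV^2(A)$ with zero trace.

We use the following basic facts from \cite[Chapters 3 and 4]{AFP}.
\begin{itemize}
\item[(P1)] Sums, products with functions in $C_c^\infty$, and truncations $(u\wedge M)\vee(-M)$ preserve $SBV^2$, obey the usual rules for $\nabla$, and create no new jumps. An $SBV$ function with $\Hn(S_u)=0$ belongs to $W^{1,1}$.
\item[(P2)] The extension by zero of a function in $SBV_0^2(A)$ belongs to $SBV^2(\R^n)$ and has no jump on $\partial A$. We always extend such functions in this way.
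\item[(P3)] If $U$ is bounded and open, $C$ is closed, and $\Hn(C\cap U)<+\infty$, then every bounded $u\in W^{1,1}(U\setminus C)$ belongs to $SBV(U)$, and $S_u\subset C$ \cite[Proposition 4.4]{AFP}.
\end{itemize}

The next lemma is the only form of slicing that we need.

\begin{lem}\label{cyl}
Let $z\in SBV(\R^n)$ have compact support, let $e$ be a unit vector, and let $\pi$ be the orthogonal projection onto $e^\perp$. Let $T=\pi^{-1}(B)$, with $B\subset e^\perp$ a Borel set. If $\Hn(S_z\cap T)=0$, then $\int_T\nabla z\cdot e\,dx=0$.
\end{lem}

\begin{proof}
Put $\mu:=Dz\cdot e$. For every smooth function $\psi$ on $e^\perp$ we have
\[
\int\psi\circ\pi\,d\mu=-\int z\,\partial_e(\psi\circ\pi)\,dx=0 .
\]
Thus the image of $\mu$ under $\pi$ is zero, and $\mu(T)=0$. By assumption the jump part of $\mu$ vanishes on $T$.
\end{proof}

We now specify the geometry, which is that of \cite{Sc}. Fix $0<\delta<1/2$ and put $Q_\delta:=(\delta,1-\delta)^n$. The set $E$ is a finite disjoint union of closures of Lipschitz domains, and $F$ is a finite disjoint union of compact smooth hypersurfaces, with or without boundary. The two sets are disjoint and contained in $Q_\delta$. In particular
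\[
\sigma:=\Hn(\partial E\cup F)<+\infty .
\]
No regularity of $\partial\Omega$ is assumed.

For $t>0$ let $\cW_t:=\{w\in SBV_0^2((0,t)^n):S_w\subset\tilde K\}$. For $\lambda\in[0,+\infty)$, $\xi\in\R^n$ and $w\in\cW_t$ set
\[
\cE^\lambda_t(\xi,w):=\frac1{t^n}\bigg\{\int_{(0,t)^n}|\xi+\nabla w|^2dy+\lambda\Hn(S_w)\bigg\}.
\]
From here on the densities are \emph{defined} by
\begin{equation}\label{def}
f_\lambda(\xi):=\inf\big\{\cE_k^\lambda(\xi,w):\ k\in\N,\ w\in\cW_k\big\},\qquad f_\infty(\xi):=|\xi|^2 ,
\end{equation}
so that \eqref{sub} and \eqref{crit} are statements to be proved. By truncation it is enough to take bounded $w$ in \eqref{def}. The choice $w=0$ and the triangle inequality give
\begin{equation}\label{lip}
0\le f_\lambda(\xi)\le|\xi|^2,\qquad\big|f_\lambda(\xi)^{1/2}-f_\lambda(\xi')^{1/2}\big|\le|\xi-\xi'| .
\end{equation}
As an infimum of nondecreasing affine functions, $\lambda\mapsto f_\lambda(\xi)$ is nondecreasing and concave on $[0,+\infty)$. Hence it is continuous on $(0,+\infty)$.

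\begin{thm}[Scardia]\label{main}
Assume that $\lambda_\e:=\alpha_\e/\e\to\lambda\in[0,+\infty]$ as $\e\to0$. Then the functionals \eqref{energy} $\Gamma$-converge, both for the strong topology of $L^2(\Omega)$ and for that of $L^2_{loc}(\Omega)$, to
\[
\cF_\lambda(u):=
\begin{cases}
\displaystyle\int_\Omega f_\lambda(Du)\,dx&\text{if }u\in H^1(\Omega),\\
+\infty&\text{otherwise in }L^2(\Omega).
\end{cases}
\]
The density $f_0$ is a positive definite quadratic form and satisfies \eqref{sub}. For $0<\lambda<+\infty$ the limit in \eqref{crit} exists and equals $f_\lambda(\xi)$.
\end{thm}

\section{Subcritical regime: inclusions as holes}

In this section we identify $f_0$, and we show that the matrix alone rules out macroscopic cracks. Let $q(\xi)$ be the infimum of the problem in \eqref{sub}. It is the squared distance in $L^2(Q\setminus K;\R^n)$ from the constant $\xi$ to a linear subspace, so $q$ is a quadratic form. We put $Z_k:=\{0,\dots,k-1\}^n$.

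\begin{thm}\label{holes}
For every $\xi\in\R^n$ and $\lambda\in[0,+\infty)$ we have $q(\xi)\le f_\lambda(\xi)\le q(\xi)+\lambda\sigma$. In particular $f_0=q$.
\end{thm}

\begin{proof}
\textit{First step: averaging.} Let $w\in\cW_k$ be bounded. The function $\bar w:=k^{-n}\sum_{h\in\Z^n}w(\cdot+h)$ is periodic and has no jump outside $\tilde K$, so it belongs to $H^1_\#(Q\setminus K)$. On $Q$ only the $k^n$ terms with $h\in Z_k$ contribute. By convexity,
\[
q(\xi)\le\int_{Q\setminus K}|\xi+D\bar w|^2dy\le\frac1{k^n}\int_{(0,k)^n}|\xi+\nabla w|^2dy\le\cE_k^\lambda(\xi,w).
\]

\textit{Second step: detaching the inclusions.} By truncation, $q(\xi)$ can be computed on bounded functions $w\in H^1_\#(Q\setminus K)$. Extend such a $w$ by $w(y):=-\xi\cdot y$ in $E$, and then periodically. By (P3) the extension is locally in $SBV^2$, with $S_w\subset(\partial E\cup F)+\Z^n$.

Choose $\varphi_k\in C_c^\infty((0,k)^n;[0,1])$, equal to $1$ on $(1,k-1)^n$, with gradient bounded independently of $k$. Then $\varphi_kw\in\cW_k$. This function differs from $w$ in $O(k^{n-1})$ cells of $(0,k)^n$, in each of which its energy is bounded independently of $k$. Therefore
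\[
f_\lambda(\xi)\le\cE_k^\lambda(\xi,\varphi_kw)\le\int_{Q\setminus K}|\xi+Dw|^2dy+\lambda\sigma+O(1/k).
\]
Let $k\to+\infty$ and take the infimum over $w$.
\end{proof}

\begin{rem}
The infimum $q(\xi)$ is attained, although we shall not use this. Indeed, $Q\setminus K$ has the cone property, so it has finitely many components and the Poincar\'e inequality holds on each. Only one component touches $\partial Q$. We may thus subtract the mean on each component without losing periodicity, and apply the direct method.
\end{rem}

\begin{lem}\label{fibres}
Let $\theta:=1-(1-2\delta)^{n-1}>0$. Then $f_0(\xi)\ge\theta|\xi|^2$ for every $\xi\in\R^n$. Moreover, if $u\in L^2(\Omega)$, $u^\e\to u$ in $L^2_{loc}(\Omega)$ and $\sup_\e\cF^\e(u^\e)<+\infty$, then $u\in H^1(\Omega)$.
\end{lem}

\begin{proof}
The periodic set
\[
T_i:=\{y\in\R^n:\operatorname{dist}(y_j,\Z)<\delta\text{ for some }j\ne i\}
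\]
is a union of lines parallel to $e_i$. It does not meet $\tilde K$, and $|T_i\cap Q|=\theta$. If $w\in\cW_k$, Lemma \ref{cyl} shows that $\nabla w\cdot e_i$ has zero mean on $T_i\cap(0,k)^n$. Hence
\[
\int_{(0,k)^n}(\xi_i+\nabla w\cdot e_i)^2dy\ge\theta k^n\xi_i^2 ,
\]
and the first claim follows by summing over $i$.

For the second claim let $\varphi\in C_c^\infty(\Omega)$. Lemma \ref{cyl}, applied to $\varphi u^\e$, gives
\[
\Big|\int_{\e T_i}u^\e\,\partial_i\varphi\,dx\Big|=\Big|\int_{\e T_i}\varphi\,\nabla u^\e\cdot e_i\,dx\Big|\le C\|\varphi\|_{L^2(\Omega)},
\]
where $C^2:=\sup_\e\cF^\e(u^\e)$. Since $\chi_{\e T_i}\rightharpoonup\theta$ weakly$^*$ in $L^\infty$, the left-hand side tends to $\theta\,|\int_\Omega u\,\partial_i\varphi\,dx|$. Thus $D_iu\in L^2(\Omega)$.
\end{proof}

\section{Supercritical regime: an elastic threshold}

In this section we show that cracks do not lower the energy in the cell problem once the toughness exceeds a fixed multiple of $|\xi|^2$.

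\begin{lem}[Shadow estimate]\label{shadow}
There is $\kappa=\kappa(n,\delta)>0$ such that \eqref{key} holds for every $k\in\N$ and every $w\in\cW_k$.
\end{lem}

\begin{proof}
By truncation we may assume that $w$ is bounded.

\textit{First step: reduction to single cells.} Fix $\zeta\in C_c^\infty(Q)$ with $\zeta=1$ on $Q_\delta$. Since $n\ge2$, the frame $R:=Q\setminus\overline{Q_\delta}$ is a connected Lipschitz domain. For $h\in Z_k$ we have $w\in H^1(h+R)$. Let $c_h$ be the mean of $w$ on $h+R$, and set
\[
z_h:=\zeta(\cdot-h)\,(w-c_h).
\]
This function has compact support in $h+Q$. As $\nabla\zeta$ vanishes outside $R$, the Poincar\'e inequality on $R$ gives
\begin{equation}\label{poinc}
\|\nabla z_h\|_{L^2(\R^n)}\le C\|\nabla w\|_{L^2(h+Q)},\qquad C=C(n,\delta).
\end{equation}
The function $w-\sum_{h\in Z_k}z_h$ is constant on every integer translate of $Q_\delta$, and these open cubes cover $\tilde K$. It therefore has no jump. Being a compactly supported $W^{1,1}$ function, it has a gradient with zero integral, that is,
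\begin{equation}\label{split}
\int\nabla w\,dy=\sum_{h\in Z_k}\int\nabla z_h\,dy .
\end{equation}

\textit{Second step: the shadow of the crack.} Fix a unit vector $e$, let $\pi$ be the orthogonal projection onto $e^\perp$, and put $s_h:=\Hn(S_w\cap(h+Q))$. Since $\pi$ is $1$-Lipschitz, $\pi(S_{z_h})$ is contained in a Borel set $B_h\subset e^\perp$ with $\Hn(B_h)\le s_h$. The cell has diameter $\sqrt n$, so the shadow
\[
\Sigma_h:=(h+Q)\cap\pi^{-1}(B_h)
\]
satisfies $|\Sigma_h|\le\sqrt n\,s_h$. By Lemma \ref{cyl} with $B=e^\perp\setminus B_h$, and by \eqref{poinc},
\[
\Big|\int\nabla z_h\cdot e\,dy\Big|=\Big|\int_{\Sigma_h}\nabla z_h\cdot e\,dy\Big|\le C\big(\sqrt n\,s_h\big)^{1/2}\|\nabla w\|_{L^2(h+Q)} .
\]
Sum over $h$, using \eqref{split} and the Cauchy--Schwarz inequality. Since $e$ is arbitrary, we obtain \eqref{key} with $\kappa:=C^2\sqrt n$.
\end{proof}

\begin{thm}\label{threshold}
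If $\kappa|\xi|^2\le\lambda<+\infty$, then $f_\lambda(\xi)=|\xi|^2$.
\end{thm}

\begin{proof}
Let $w\in\cW_k$, and put $a:=\int|\nabla w|^2dy$ and $s:=\Hn(S_w)$. By Lemma \ref{shadow},
\[
k^n\big(\cE_k^\lambda(\xi,w)-|\xi|^2\big)=a+2\,\xi\cdot\int\nabla w\,dy+\lambda s\ge a-2|\xi|\sqrt{\kappa sa}+\kappa|\xi|^2s\ge0 .
\]
The opposite inequality $f_\lambda(\xi)\le|\xi|^2$ is in \eqref{lip}.
\end{proof}

\section{Critical regime and its endpoints: passage to the limit}

In this section $\lambda_\e=\alpha_\e/\e\to\lambda\in[0,+\infty]$. In all three regimes we have
\begin{equation}\label{lsc}
\liminf_{\e\to0}f_{\lambda_\e}(\xi)\ge f_\lambda(\xi)\qquad\text{for every }\xi\in\R^n .
\end{equation}
This follows from monotonicity if $\lambda=0$, from continuity if $0<\lambda<+\infty$, and from Theorem \ref{threshold} if $\lambda=+\infty$.

\subsection{Homogenization formula}

For an open set $A$, a field $g\in L^2(A;\R^n)$ and $z\in SBV^2(A)$ we write
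\[
J^\e(g,z,A):=\int_A|g+\nabla z|^2dx+\alpha_\e\Hn(S_z\cap A).
\]
If $A$ is a cube, we set $\cW^\e(A):=\{z\in SBV_0^2(A):S_z\subset\e\tilde K\}$.

\begin{lem}\label{cube}
Let $A$ be a cube and let $\xi\in\R^n$.
\begin{itemize}
\item[(i)] If $z^\e\in\cW^\e(A)$, then $\liminf_{\e\to0}J^\e(\xi,z^\e,A)\ge|A|f_\lambda(\xi)$.
\item[(ii)] For every $\eta>0$ there are $z^\e\in\cW^\e(A)$ with $\|z^\e\|_{L^\infty}\to0$ and $\lim_{\e\to0}J^\e(\xi,z^\e,A)\le|A|(f_\lambda(\xi)+\eta)$.
\end{itemize}
\end{lem}

\begin{proof}
(i) Enclose $A$ in a cube $A_\e=\e(h+(0,k)^n)$, with $h\in\Z^n$ and $k\in\N$, whose side exceeds that of $A$ by at most $2\e$. By (P2), the function $w(y):=\e^{-1}z^\e(\e(h+y))$ belongs to $\cW_k$. A change of variables gives
\[
J^\e(\xi,z^\e,A)+|\xi|^2|A_\e\setminus A|=|A_\e|\,\cE_k^{\lambda_\e}(\xi,w)\ge|A|f_{\lambda_\e}(\xi),
\]
and we conclude by \eqref{lsc}.

(ii) If $\lambda=+\infty$, take $z^\e=0$. Otherwise choose $k$ and a bounded $w\in\cW_k$ with $\cE_k^\lambda(\xi,w)\le f_\lambda(\xi)+\eta$. Let $A'_\e$ be the union of the cubes $\e k(h+Q)$, $h\in\Z^n$, contained in $A$. Put $z^\e(x):=\e w(x/\e-kh)$ on each of them, and $z^\e:=0$ elsewhere. Then $z^\e\in\cW^\e(A)$, $\|z^\e\|_{L^\infty}\le\e\|w\|_{L^\infty}$, and
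\[
J^\e(\xi,z^\e,A)=|A'_\e|\,\cE_k^{\lambda_\e}(\xi,w)+|\xi|^2|A\setminus A'_\e|\longrightarrow|A|\,\cE_k^\lambda(\xi,w).\qedhere
\]
\end{proof}

For $0<\lambda<+\infty$, apply the lemma with $A=Q$, $\e=1/t$ and $\alpha_\e=\lambda\e$. After rescaling, it says that $\inf_{w\in\cW_t}\cE_t^\lambda(\xi,w)\to f_\lambda(\xi)$ as $t\to+\infty$. This proves \eqref{crit}, including the existence of the limit.

\subsection{The $\Gamma$-limit}

We call \emph{step field} a finite sum $g=\sum_j\xi_j\chi_{A_j}$, where $\xi_j\in\R^n$ and the $A_j\subset\subset\Omega$ are disjoint cubes. Step fields are dense in $L^2(\Omega;\R^n)$, whose norm we denote by $\|\cdot\|$. They need not be gradients, and for this reason $\partial\Omega$ plays no role below.

Put $I(g):=\int_\Omega f_\lambda(g)\,dx$. Since $f_\lambda(0)=0$, for a step field we have $I(g)=\sum_j|A_j|f_\lambda(\xi_j)$. By the triangle inequality and \eqref{lip}, for all $g,g'\in L^2(\Omega;\R^n)$,
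\begin{equation}\label{stab}
\big|J^\e(g,z,\Omega)^{1/2}-J^\e(g',z,\Omega)^{1/2}\big|\le\|g-g'\|,\qquad\big|I(g)^{1/2}-I(g')^{1/2}\big|\le\|g-g'\| .
\end{equation}

\begin{thm}[Bound from below]\label{below}
If $u\in L^2(\Omega)$ and $u^\e\to u$ in $L^2_{loc}(\Omega)$, then
\[
\liminf_{\e\to0}\cF^\e(u^\e)\ge\cF_\lambda(u).
\]
\end{thm}

\begin{proof}
Passing to a subsequence, we may assume that the energies are bounded and converge. Then $u\in H^1(\Omega)$ by Lemma \ref{fibres}. The functions $z^\e:=u^\e-u$ tend to zero in $L^2_{loc}(\Omega)$, their approximate gradients are bounded in $L^2$, and $\cF^\e(u^\e)=J^\e(Du,z^\e,\Omega)$.

\textit{First step: one cube.} Let $A\subset\subset\Omega$ be a cube, $\xi\in\R^n$ and $\varphi\in C_c^\infty(A;[0,1])$. Then $\varphi z^\e\in\cW^\e(A)$, and
\[
\xi+\nabla(\varphi z^\e)=\varphi\,(\xi+\nabla z^\e)+(1-\varphi)\,\xi+z^\e\nabla\varphi .
\]
The last term tends to zero in $L^2(A)$, while the others are bounded there. Convexity of the square and the inclusion $S_{\varphi z^\e}\subset S_{z^\e}$ yield
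\[
J^\e(\xi,\varphi z^\e,A)\le J^\e(\xi,z^\e,A)+|\xi|^2\int_A(1-\varphi)\,dx+o(1).
\]
Applying Lemma \ref{cube}(i), and then letting $\varphi$ increase to $1$, we get
\[
\liminf_{\e\to0}J^\e(\xi,z^\e,A)\ge|A|f_\lambda(\xi).
\]

\textit{Second step: summation.} For a step field $g$, the first step gives $\liminf_{\e\to0} J^\e(g,z^\e,\Omega)\ge I(g)$. By \eqref{stab},
\[
\liminf_{\e\to0}\cF^\e(u^\e)^{1/2}\ge I(Du)^{1/2}-2\|Du-g\| .
\]
It remains to let $g\to Du$.
\end{proof}

\begin{thm}[Bound from above]\label{above}
For every $u\in H^1(\Omega)$ there are $u^\e\in L^2(\Omega)$ such that $\|u^\e-u\|_{L^\infty(\Omega)}\to0$ and $\cF^\e(u^\e)\to\cF_\lambda(u)$.
\end{thm}

\begin{proof}
Fix a step field $g=\sum_j\xi_j\chi_{A_j}$ and $\eta>0$. Let $z^\e$ be the sum of the functions given by Lemma \ref{cube}(ii) for the pairs $(A_j,\xi_j)$. Then $\|z^\e\|_{L^\infty}\to0$. Both $g$ and $z^\e$ vanish outside the cubes, and by (P2) there is no jump on their boundaries. Hence $\limsup_{\e\to0} J^\e(g,z^\e,\Omega)\le I(g)+\eta|\Omega|$, and \eqref{stab} gives
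\[
\limsup_{\e\to0}\cF^\e(u+z^\e)^{1/2}\le I(Du)^{1/2}+2\|Du-g\|+(\eta|\Omega|)^{1/2}.
\]
Since $g$ and $\eta$ are arbitrary, there are families $(z^\e_m)$ and a strictly decreasing sequence $\e_m\to0$ such that
\[
\|z^\e_m\|_{L^\infty}\le\frac1m,\qquad\cF^\e(u+z_m^\e)\le I(Du)+\frac1m\qquad\text{for }\e\le\e_m .
\]
Set $u^\e:=u+z^\e_m$ for $\e_{m+1}<\e\le\e_m$. Then $\limsup_{\e\to0}\cF^\e(u^\e)\le\cF_\lambda(u)$, and the energies converge by Theorem \ref{below}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Theorems \ref{below} and \ref{above} give the $\Gamma$-convergence in both topologies. The assertions on $f_0$ were proved in Section 3, and \eqref{crit} was deduced from Lemma \ref{cube}.
\end{proof}

\subsection{Properties of the critical density}

We finish by recovering the qualitative description of the limit material.

\begin{lem}\label{props}
Let $0<\lambda<+\infty$. The function $f_\lambda$ is convex, and for every $\xi\in\R^n$
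\begin{equation}\label{bounds}
f_0(\xi)+|E|\min\{|\xi|^2,\lambda/\kappa\}\le f_\lambda(\xi)\le\min\{|\xi|^2,f_0(\xi)+\lambda\sigma\}.
\end{equation}
Moreover $f_\lambda(s\xi)\le s^2f_\lambda(\xi)$ for $s\ge1$, and the reverse inequality holds for $0<s\le1$. If $E\ne\emptyset$, then $f_\lambda(\xi)>f_0(\xi)$ for $\xi\ne0$, $f_\lambda(\xi)<|\xi|^2$ for large $|\xi|$, and $f_\lambda$ is not $2$-homogeneous.
\end{lem}

\begin{proof}
\textit{First step: convexity.} Let $\xi\ne\xi'$ and $0<\tau<1$, and let $\chi$ be the characteristic function of $(0,\tau)+\Z$. The functions
\[
u_j(x):=\xi'\cdot x+\int_0^{(\xi-\xi')\cdot x}\chi(jr)\,dr
\]
converge uniformly to $(\tau\xi+(1-\tau)\xi')\cdot x$, and $\cF_\lambda(u_j)\to|\Omega|\big(\tau f_\lambda(\xi)+(1-\tau)f_\lambda(\xi')\big)$. Convexity follows because the $\Gamma$-limit $\cF_\lambda$ is lower semicontinuous in $L^2(\Omega)$.

\textit{Second step: the bounds.} The upper bound in \eqref{bounds} is given by \eqref{lip} and Theorem \ref{holes}. Taking $w=0$ in \eqref{sub}, we find $f_0(\xi)\le(1-|E|)|\xi|^2$. For $\xi\ne0$, concavity in $\lambda$ and Theorem \ref{threshold} then give the lower bound:
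\[
f_\lambda(\xi)-f_0(\xi)\ge\min\Big\{1,\frac{\lambda}{\kappa|\xi|^2}\Big\}\big(|\xi|^2-f_0(\xi)\big)\ge|E|\min\{|\xi|^2,\lambda/\kappa\}.
\]

\textit{Third step: scaling.} Replacing $w$ by $sw$ in \eqref{def}, we obtain $f_\lambda(s\xi)=s^2f_{\lambda/s^2}(\xi)$. The two scaling inequalities thus follow from monotonicity in $\lambda$.

Finally, if $E\ne\emptyset$, then $|E|>0$. By \eqref{bounds}, $f_\lambda>f_0$ away from the origin, and $f_\lambda(\xi)\le(1-|E|)|\xi|^2+\lambda\sigma<|\xi|^2$ for large $|\xi|$. Since $f_\lambda(\xi)=|\xi|^2$ near the origin by \eqref{thr}, $f_\lambda$ cannot be $2$-homogeneous.
\end{proof}

\begin{rem}
In the arXiv version of \cite{Sc}, the upper bound in \eqref{bounds} is stated for $\lambda=1$ with $\Hn(\partial E)$ in place of $\sigma$. The two constants agree when $F=\emptyset$, but in general the fissure has to be counted. Indeed, let $F$ be the boundary of a ball $B\subset\subset Q_\delta$, and let $E$ be a small closed ball in $Q_\delta\setminus\overline B$. Testing \eqref{sub} with $w(y)=-(\xi\cdot y)\chi_B(y)$ gives $f_0(\xi)\le(1-|B|)|\xi|^2$. For $|\xi|^2=1/\kappa$, Theorem \ref{threshold} then yields $f_1(\xi)-f_0(\xi)\ge|B|/\kappa$. As $\kappa$ depends only on $n$ and $\delta$, this exceeds $\Hn(\partial E)$ when $E$ is small enough. The correction affects neither the $\Gamma$-convergence theorem nor the failure of $2$-homogeneity.
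\end{rem}

\begin{thebibliography}{99}

\bibitem{AFP} L. Ambrosio, N. Fusco, D. Pallara, \emph{Functions of Bounded Variation and Free Discontinuity Problems}, Oxford University Press, 2000.

\bibitem{BDM} M. Barchiesi, G. Dal Maso, Homogenization of fiber reinforced brittle materials: the extremal cases, \emph{SIAM J. Math. Anal.} 41 (2009), 1874--1889.

\bibitem{Br} A. Braides, Homogenization of some almost periodic coercive functional, \emph{Rend. Accad. Naz. Sci. XL Mem. Mat.} 9 (1985), 313--321.

\bibitem{CCF} A. Chambolle, S. Conti, G. Francfort, Korn--Poincar\'e inequalities for functions with a small jump set, \emph{Indiana Univ. Math. J.} 65 (2016), 1373--1399.

\bibitem{CSJP} D. Cioranescu, J. Saint Jean Paulin, Homogenization in open sets with holes, \emph{J. Math. Anal. Appl.} 71 (1979), 590--607.

\bibitem{DMZ} G. Dal Maso, C. I. Zeppieri, Homogenization of fiber reinforced brittle materials: the intermediate case, \emph{Adv. Calc. Var.} 3 (2010), 345--370.

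\bibitem{DCL} E. De Giorgi, M. Carriero, A. Leaci, Existence theorem for a minimum problem with free discontinuity set, \emph{Arch. Rational Mech. Anal.} 108 (1989), 195--218.

\bibitem{Ma} P. Marcellini, Periodic solutions and homogenization of non linear variational problems, \emph{Ann. Mat. Pura Appl.} 117 (1978), 139--152.

\bibitem{Mu} S. M\"uller, Homogenization of nonconvex integral functionals and cellular elastic materials, \emph{Arch. Rational Mech. Anal.} 99 (1987), 189--212.

\bibitem{PSZ} X. Pellet, L. Scardia, C. I. Zeppieri, Homogenization of high-contrast Mumford--Shah energies, \emph{SIAM J. Math. Anal.} 51 (2019), 1696--1729; arXiv:1807.08705.

\bibitem{Sc} L. Scardia, Damage as $\Gamma$-limit of microfractures in anti-plane linearized elasticity, \emph{Math. Models Methods Appl. Sci.} 18 (2008), 1703--1740; arXiv:0803.0931.

\bibitem{Sc2} L. Scardia, Damage as the $\Gamma$-limit of microfractures in linearized elasticity under the non-interpenetration constraint, \emph{Adv. Calc. Var.} 3 (2010), 423--458.

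\end{thebibliography}

\end{document}
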